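\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\J}{\mathcal J}
\newcommand{\1}{\mathbf 1}
\newcommand{\ph}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\Pres}{\mathrm P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A maximum principle for transfer operators]{A maximum principle for transfer operators\\ and thermodynamic formalism\\ for entire functions with negative spectrum}
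\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mayer and Urba\'nski proved that, for an entire function of disjoint type with negative spectrum, the thermodynamic formalism holds above the zero of the spectrum, while the transfer operator diverges below it. We give a short and self-contained proof of this theorem.

The key point is that the maximum principle bounds all iterates of the transfer operator, applied to the constant function, by their values at one point. The conformal measure is then obtained without any tightness estimate. The spectral gap follows from a direct contraction argument, and the invariant density comes out of it as a by-product.
\end{abstract}

\maketitle

\section{Introduction}

The singular set $S(f)$ of an entire function $f$ is the smallest closed set containing its critical values and its finite asymptotic values. Functions for which this set is bounded form the class $\cB$ of Eremenko and Lyubich \cite{EL}. Even when such a function is hyperbolic, two things stand in the way of a thermodynamic formalism. The transfer operator is an infinite series, and the Julia set is not compact, so that mass may be lost at infinity.

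These obstacles were first overcome for particular families, by Bara\'nski \cite{Ba} and by Urba\'nski and Zdunik \cite{UZ}. Mayer and Urba\'nski then treated functions of balanced growth \cite{MU08, MU10}. In \cite{MU20} they replaced growth conditions by the geometry of the tracts. To each function of a class $\cD$ of disjoint type maps they attached a convex function $b_\infty$, built from integral means. They say that $f$ has \emph{negative spectrum} if $b_\infty<0$ to the right of its smallest zero. The definitions are recalled in Sections \ref{sec:setting} and \ref{sec:means}. See \cite{MUs} for a survey and \cite{DR} for related work on Poincar\'e functions.

The object of this paper is a simpler proof of the main result of \cite{MU20}, which is Theorem 1.2 there. It concerns the operator
\begin{equation}\label{eq:L}
\cL_tg(w)=\sum_{f(z)=w}|f'(z)|_1^{-t}g(z),\qquad\text{where}\quad |f'(z)|_1=\frac{|zf'(z)|}{|f(z)|}.
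\end{equation}

\begin{thm}[Mayer--Urba\'nski]\label{thm:main}
Suppose that $f\in\cD$ has negative spectrum, and denote by $\Theta_f\in(0,2]$ the smallest zero of $b_\infty$.
\begin{itemize}
\item[-] If $t>\Theta_f$, then $\cL_t$ is bounded and the full thermodynamic formalism holds: the Perron--Frobenius--Ruelle Theorem, the Spectral Gap, Exponential Mixing, Exponential Decay of Correlations, the Central Limit Theorem and the Variational Principle (Theorems \ref{thm:pfr}--\ref{thm:vp}).
\item[-] If $t<\Theta_f$, then the series $\cL_t\1$ diverges at every point.
\end{itemize}
\end{thm}

The proof in \cite{MU20} has two parts. The first studies rescaled Riemann maps, expresses $\cL_t\1$ by a dyadic formula, bounds it by Poisson integrals and estimates its tails. The second imports the theory from the memoir \cite{MU10}, where the conformal measure comes from a tightness argument and the spectral gap from quasi-compactness. We replace both parts, and use no result of these two works.

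Our starting point is the inequality
\begin{equation}\label{eq:key}
\sup_w\cL_t^n\1(w)\le C\,\cL_t^n\1(w_0),\qquad\text{with $C$ independent of $n$}.
\end{equation}
It holds because the partial sums of $\cL_t^n\1$ are bounded subharmonic functions in a half-plane. The rest goes as follows.
\begin{itemize}
\item[-] For $n=1$, \eqref{eq:key} shows that $\cL_t$ is bounded and that its values vanish at infinity. So it acts on the continuous functions on the \emph{compactified} Julia set.
\item[-] Used for all $n$, it shows that the Poincar\'e series diverges at its critical value. This gives an eigenmeasure and uniform bounds for the normalized iterates. The measure has no mass at infinity, simply because infinity is not a preimage of any point.
\item[-] The positive and negative parts of a function of mean zero overlap after iteration. This gives the spectral gap directly. The density, uniqueness and ergodicity are read off afterwards.
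\end{itemize}
Up to and including the spectral gap, the only tools beyond basic measure theory and functional analysis are Koebe's theorems, the Schwarz--Pick lemma and the maximum principle. The consequences need three more textbook theorems, which are stated where they are used.

\medskip
\noindent{\bf Sources of the ideas.}
Subharmonicity was already used, for the first iterate, in \cite[Theorem 4.1]{MU20}; the new step is to apply it to all iterates at once. Lemma \ref{lem:koebe} is standard \cite{EL, RRRS}. The series defining the conformal measure goes back to Krein--Rutman \cite{KR} and Patterson \cite{Pa}. Treating a large compact set and its complement separately, in Lemma \ref{lem:two}, is in the spirit of \cite{MU10}. The contraction argument combines the inequality of Doeblin and Fortet \cite{DF} with a Doeblin minorization, and its choice of norm is modelled on \cite{HM}. The closest earlier argument in transcendental dynamics is the contraction of invariant cones in \cite{MU18}. In Section \ref{sec:cons} we follow Gordin \cite{Go} for the limit theorem and Ledrappier \cite{Le} for the variational principle.

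\section{The Setting}\label{sec:setting}

We write $\D$ for the unit disk, $\D^*=\C\setminus\overline\D$, $\cH=\{\Re\xi>0\}$ and $\nu(g)=\int g\,d\nu$. The symbols $\preceq$ and $\asymp$ denote inequality and equality up to positive multiplicative constants.

A \emph{model} is given by disjoint domains $\Om_1,\dots,\Om_N$, the tracts, and conformal maps $\ph_j:\cH\to\Om_j$ with $\ph_j(\xi)\to\infty$ as $\xi\to\infty$. The associated map $f:\Om=\bigcup_j\Om_j\to\D^*$ is defined by $f\circ\ph_j=\exp$. An entire function with $S(f)\subset\D$ and finitely many tracts restricts to a model on $f^{-1}(\D^*)$, see \cite{EL}. Only this restriction will matter.

\begin{dfn}\label{dfn:D}
An entire function as above, or a model, belongs to $\cD$ if:
\begin{enumerate}
\item it is of disjoint type, that is $\overline\Om\cap\overline\D=\emptyset$;
\item there is $M$ such that $|\ph_j(\xi)|\le M|\ph_j(\xi')|$ for all $j$, all large $T$ and all $\xi,\xi'\in Q_T\setminus Q_{T/8}$, where $Q_T=\{0<\Re\xi<4T,\ |\Im\xi|<4T\}$.
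\end{enumerate}
\end{dfn}

From now on $f\in\cD$. Fix $\gamma\in(0,1)$ with $\Om\subset X:=\{|w|\ge e^\gamma\}$. The Julia set is
\[
\J=\bigcap_{n\ge1}f^{-n}(X).
\]
It is closed and $f^{-1}(\J)=\J$. For entire $f$ it is the usual Julia set \cite[Proposition 2.2]{Re}. The radial Julia set consists of the points $z\in\J$ with $\liminf|f^n(z)|<\infty$.

As in \cite{MU20}, we use the metric $|dz|/|z|$. Its distance $d(w,w')$ is the least distance between a logarithm of $w$ and a logarithm of $w'$. For $\alpha\in(0,1]$, let $H_\alpha$ be the Banach space of functions $g:\J\to\C$ with finite norm
\[
\|g\|=\|g\|_\infty+v(g),\qquad v(g)=\sup_{w\ne w'}\frac{|g(w)-g(w')|}{d(w,w')^\alpha}.
\]
The Euclidean metric is discussed in Remark \ref{rem:euclid}.

Fix holomorphic branches $\psi_j=\log\ph_j$. Let $\Psi_1$ be the family of maps $\xi\mapsto\psi_j(\xi+2\pi ik)$, $1\le j\le N$, $k\in\Z$, and let $\Psi_n$ be the family of their $n$-fold compositions. These maps are univalent on $\cH$ and, for $n\ge1$, take values in $\{\Re\xi>\gamma\}$. As $\psi$ runs through $\Psi_n$, the point $z=e^{\psi(\xi)}$ runs once through $f^{-n}(e^\xi)$, and $|(f^n)'(z)|_1=1/|\psi'(\xi)|$. Therefore
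\begin{equation}\label{eq:Ln}
\cL_t^ng(e^\xi)=\sum_{\psi\in\Psi_n}|\psi'(\xi)|^t\,g(e^{\psi(\xi)}),\qquad\xi\in\cH.
\end{equation}

\begin{lem}\label{lem:koebe}
Every map in $\Psi_1$ contracts the hyperbolic metric $|d\xi|/\Re\xi$ by the factor $\theta=4\pi/(4\pi+\gamma)<1$. For $n\ge1$, $\psi\in\Psi_n$ and $\xi\in\cH$,
\begin{equation}\label{eq:koebe}
|\psi'(\xi)|\le\frac{4\pi\theta^{n-1}}{\Re\xi},\qquad\left|\frac{\psi''(\xi)}{\psi'(\xi)}\right|\le\frac4{\Re\xi}.
\end{equation}
\end{lem}

\begin{proof}
Let $\psi\in\Psi_1$ and $a=|\psi'(\xi)|\Re\xi$. By Koebe's $\frac14$-theorem, $\psi(\cH)$ contains a disk of radius $a/4$. Since $\exp$ is injective on $\psi(\cH)$, we have $a\le4\pi$. The Schwarz--Pick lemma for $\psi-\gamma:\cH\to\cH$ gives $a\le\Re\psi(\xi)-\gamma$. Hence $a/\Re\psi(\xi)\le a/(a+\gamma)\le\theta$, which is the contraction.

For a composition, use $a\le4\pi$ for the outermost map and the contraction for the others. This gives the first inequality. The second is Bieberbach's inequality $|a_2|\le2$ in the disk of center $\xi$ and radius $\Re\xi$.
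\end{proof}

Put $K=4\pi/(\theta\gamma)$. By integration, for $n\ge0$, $\psi\in\Psi_n$ and $\Re\xi,\Re\xi'\ge\gamma$,
\begin{equation}\label{eq:dist}
|\psi(\xi)-\psi(\xi')|\le K\theta^n|\xi-\xi'|,\qquad\left|\log\frac{|\psi'(\xi)|}{|\psi'(\xi')|}\right|\le K|\xi-\xi'|.
\end{equation}
The second estimate holds, with another constant, in every half-plane $\Re\xi\ge x>0$.

Being a contraction, each $\psi\in\Psi_1$ has a fixed point $\xi_\psi$ that attracts all of $\cH$. The map $\psi\mapsto e^{\xi_\psi}$ is a bijection onto the set of fixed points of $f$ in $\J$. Indeed, $z=\ph_j(\eta)$ is fixed exactly when $\eta-\psi_j(\eta)\in2\pi i\Z$. We choose one of these fixed points and call it $w_0$.

\section{Integral means and convergence}\label{sec:means}

With $\ph_{j,T}(z)=\ph_j(Tz)/|\ph_j(T)|$, the spectrum of \cite{MU20} is
\[
\beta_\infty(t)=\max_j\limsup_{T\to\infty}\frac{\log\int_{1\le|y|\le2}|\ph_{j,T}'(1/T+iy)|^t\,dy}{\log T},\qquad b_\infty(t)=\beta_\infty(t)-t+1.
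\]

\begin{prop}\label{prop:conv}
The function $b_\infty$ is finite, convex and non-increasing, with $b_\infty(0)=1$ and $b_\infty(2)\le0$. The series $\cL_t\1$ converges everywhere in $\D^*$ if $b_\infty(t)<0$, and diverges everywhere in $\D^*$ if $b_\infty(t)>0$.
\end{prop}

\begin{proof}
Set
\[
\Lambda_t(T)=\sum_j\int_{T\le|y|\le2T}|\psi_j'(1+iy)|^t\,dy.
\]
By Definition \ref{dfn:D}(2), $|\ph_j(1+iy)|\asymp|\ph_j(T)|$ on the range of integration. So the substitution $y\mapsto Ty$ gives
\begin{equation}\label{eq:b}
b_\infty(t)=\limsup_{T\to\infty}\frac{\log\Lambda_t(T)}{\log T}.
\end{equation}
By \eqref{eq:Ln} and \eqref{eq:dist}, $\cL_t\1(w)$ is finite if and only if $\sum_j\int_\R|\psi_j'(1+iy)|^t\,dy$ is finite, whatever the point $w\in\D^*$. If $b_\infty(t)<0$, then $\sum_n\Lambda_t(2^n)<\infty$ and the integral converges. If $b_\infty(t)>0$, then $\Lambda_t$ is unbounded and the integral diverges.

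The other assertions also follow from \eqref{eq:b}. For $|y|\ge1$ we have
\[
|y|^{-8}\preceq|\psi_j'(1+iy)|\le4\pi,
\]
as one sees from \eqref{eq:koebe}, integrating along the polygon with vertices $1$, $|y|$, $|y|+iy$, $1+iy$. So $b_\infty$ is finite and non-increasing. It is convex by H\"older's inequality, and $b_\infty(0)=1$. Finally, by \eqref{eq:dist}, $\Lambda_2(T)$ is at most a constant times the total area of the sets $\ph_j(Q_T\setminus Q_{T/8})$ in the metric $|dz|/|z|$. Each has area at most $2\pi\log M$, so $b_\infty(2)\le0$.
\end{proof}

Thus $b_\infty$ has a smallest zero $\Theta_f\in(0,2]$ and is positive to the left of it. The same holds for each tract separately, so $\Theta_f$ is also the largest of the corresponding numbers for the single tracts. The second part of Theorem \ref{thm:main} is proved.

From now on we assume negative spectrum: $b_\infty(t)<0$ for $t>\Theta_f$. This assumption and Definition \ref{dfn:D}(2) will be used only through the fact that $\cL_t\1(w_0)<\infty$ for $t>\Theta_f$.

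\section{Transfer operator}

\begin{thm}[Maximum principle]\label{thm:max}
For every $t\ge0$ there is $C$ such that, for all $n\ge0$ and $w\in X$,
\[
C^{-1}(\log|w|)^{-4t}\,\cL_t^n\1(w_0)\le\cL_t^n\1(w)\le C\,\cL_t^n\1(w_0).
\]
\end{thm}

\begin{proof}
The circle $|w|=e^\gamma$ lies within bounded distance of $w_0$. By \eqref{eq:dist}, on this circle $\cL_t^n\1\asymp\cL_t^n\1(w_0)$, uniformly in $n$. The lower bound follows, since \eqref{eq:koebe} gives $|\psi'(x+iy)|\ge(\gamma/x)^4|\psi'(\gamma+iy)|$ for $x\ge\gamma$.

Let $u(\xi)$ be any finite partial sum of $\sum_{\psi\in\Psi_n}|\psi'(\xi)|^t$. It is subharmonic, it is bounded in $\{\Re\xi\ge\gamma\}$ by \eqref{eq:koebe}, and it is at most $C\cL_t^n\1(w_0)$ on the line $\Re\xi=\gamma$. Apply the maximum principle to $u(\xi)-\varepsilon\log|\xi/\gamma|$ and let $\varepsilon\to0$. We find that the same bound holds in the whole half-plane. Now take the supremum over all partial sums.
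\end{proof}

\begin{cor}\label{cor:decay}
If $\Theta_f<s\le t$, then
\[
\cL_t\1(w)\le C_s\Big(\frac{4\pi}{\log|w|}\Big)^{t-s},\qquad w\in X.
\]
In particular, for $t>\Theta_f$ the operator $\cL_t$ is bounded on the bounded continuous functions on $X$, on $\overline\Om$ or on $\J$, and $\cL_tg(w)\to0$ as $w\to\infty$.
\end{cor}

\begin{proof}
By \eqref{eq:koebe}, $\cL_t\1(w)\le(4\pi/\log|w|)^{t-s}\cL_s\1(w)$, and $\cL_s\1$ is bounded by Theorem \ref{thm:max}. Continuity of $\cL_tg$ holds because, by \eqref{eq:dist}, the series converges locally uniformly.
\end{proof}

We need one more inequality. We allow complex $t$, for use in the proof that the pressure is analytic.

\begin{lem}\label{lem:basic}
Let $s=\Re t>\Theta_f$, $g\in H_\alpha$, $w,w'\in\J$ and $d=d(w,w')$. Then
\[
|\cL_t^ng(w)-\cL_t^ng(w')|\le(e^{K|t|d}-1)\,\cL_s^n|g|(w')+(K\theta^nd)^\alpha\,v(g)\,\cL_s^n\1(w).
\]
In particular, $\cL_t$ acts on $H_\alpha$, with norm locally bounded in $t$.
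\end{lem}

\begin{proof}
Choose logarithms $\xi,\xi'$ of $w,w'$ with $|\xi-\xi'|=d$. Write the difference of two corresponding terms of \eqref{eq:Ln} as
\[
ag(z)-a'g(z')=(a/a'-1)\,a'g(z')+a\,(g(z)-g(z')),
\]
apply \eqref{eq:dist} and sum. For the last assertion, use this inequality when $d\le1$, and the bound on $\|\cL_tg\|_\infty$ from Corollary \ref{cor:decay} when $d>1$.
\end{proof}

\section{Thermodynamic Formalism: Conformal Measure and Spectral Gap}\label{sec:gap}

Fix $t>\Theta_f$ and $\alpha\in(0,1]$. We first list the statements that make up the first part of Theorem \ref{thm:main}; they correspond to 8.1--8.6 in \cite{MU20}.

A Borel probability $\nu$ on $\J$ is \emph{$\lambda|f'|_1^t$-conformal} if $\nu(f(A))=\int_A\lambda|f'|_1^t\,d\nu$ whenever $f$ is injective on the Borel set $A$. This is the identity $\nu(\cL_tg)=\lambda\nu(g)$ for $g=|f'|_1^t\1_A$. Since countably many such sets cover $\J$, conformality is equivalent to this identity for all Borel $g\ge0$.

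\begin{thm}[Perron--Frobenius--Ruelle]\label{thm:pfr}\
\begin{enumerate}
\item The limit $\Pres(t)=\lim\frac1n\log\cL_t^n\1(w)$ exists and is the same for all $w\in\J$.
\item On $(\Theta_f,\infty)$ the function $\Pres$ is convex, real-analytic and strictly decreasing, and it tends to $-\infty$.
\item There is exactly one pair $(\lambda,m)$ such that $m$ is $\lambda|f'|_1^t$-conformal, and $\lambda=e^{\Pres(t)}$. There is exactly one invariant probability $\mu$ equivalent to $m$.
\item Both measures are ergodic and give full mass to the radial Julia set.
\item The density $\rho=d\mu/dm$ is continuous, bounded and everywhere positive on $\J$.
\end{enumerate}
\end{thm}

We write $L=e^{-\Pres(t)}\cL_t$ for the normalized operator.

\begin{thm}[Spectral Gap and Exponential Mixing]\label{thm:gap}
On $H_\alpha$ we have $L=E+R$, where $Eg=m(g)\rho$, $ER=RE=0$ and $\|R^n\|\le C\kappa^n$ for some $\kappa<1$. Thus $1$ is a simple isolated eigenvalue of $L$, the rest of the spectrum lies in $\{|z|\le\kappa\}$, and
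\begin{equation}\label{eq:gap}
\|L^ng-m(g)\rho\|\le C\kappa^n\|g\|,\qquad g\in H_\alpha,\ n\ge0.
\end{equation}
\end{thm}

Call a Borel function $u$ on $\J$ an \emph{observable} if $L(\rho|u|^3)$ is bounded and $L(\rho u)\in H_\alpha$. We shall see that the observables form a vector space containing $H_\alpha$ and the unbounded function $\log|f'|_1$.

\begin{thm}[Decay of Correlations and Central Limit Theorem]\label{thm:stat}
Let $u$ be an observable.
\begin{enumerate}
\item For all $h\in L^1(m)$ and $n\ge1$,
\[
|\mu(u\cdot h\circ f^n)-\mu(u)\mu(h)|\le C\kappa^n\,\|L(\rho u)\|\,m(|h|).
\]
\item If $u$ is real, then $n^{-1/2}\sum_{k<n}(u\circ f^k-\mu(u))$ converges in $\mu$-distribution to a normal law $\mathcal N(0,\sigma^2)$. We have $\sigma>0$ unless $u-\mu(u)=V\circ f-V$ a.e.\ for some $V\in L^2(\mu)$. In particular, $\sigma>0$ if $u\in H_\alpha$ takes different values at two fixed points of $f$.
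\end{enumerate}
\end{thm}

\begin{thm}[Variational Principle]\label{thm:vp}
Every invariant Borel probability $\nu$ on $\J$ for which $\log|f'|_1$ is integrable satisfies
\[
h_\nu(f)-t\,\nu(\log|f'|_1)\le\Pres(t).
\]
The measure $\mu$ is one of these measures, and it is the only one for which equality holds.
\end{thm}

In \cite{MU20} the observables are only described as a large class, and the two functions in the correlation estimate are printed in the opposite order. It is the merely integrable one that has to be composed with $f^n$.

\subsection{The conformal measure}

\begin{prop}\label{prop:conf}
There are $\lambda>0$ and a $\lambda|f'|_1^t$-conformal measure $m$ such that
\begin{equation}\label{eq:power}
(\log|w|)^{-4t}\preceq\lambda^{-n}\cL_t^n\1(w)\preceq1,\qquad w\in\J,\ n\ge0.
\end{equation}
\end{prop}

\begin{proof}
The numbers $M_n=\sup_\J\cL_t^n\1$ are submultiplicative, and $M_n\ge|f'(w_0)|_1^{-tn}$ because $w_0$ is fixed. So $\lambda=\lim M_n^{1/n}=\inf M_n^{1/n}$ is positive. By Theorem \ref{thm:max},
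\[
\lambda^n/C\le\cL_t^n\1(w_0)\le M_n.
\]
Hence $Z_r=\sum_{n\ge0}r^{-n}\cL_t^n\1(w_0)$ is finite for $r>\lambda$ and tends to infinity as $r\searrow\lambda$.

By Corollary \ref{cor:decay}, $\cL_t$ acts on the continuous functions on the compact set $\hat\J=\J\cup\{\infty\}$, with $\cL_tg(\infty)=0$. The probability measures
\[
m_r(g)=\frac1{Z_r}\sum_{n\ge0}r^{-n}\cL_t^ng(w_0)
\]
satisfy $m_r(\cL_tg)=r\,m_r(g)-r\,g(w_0)/Z_r$. Any weak limit $m$ on $\hat\J$, as $r\searrow\lambda$, therefore satisfies $m(\cL_tg)=\lambda m(g)$. Both sides are finite measures in $g$, so the identity extends to all Borel $g\ge0$. Since $\cL_t\1_{\{\infty\}}=0$, we get $m(\{\infty\})=0$. Thus $m$ is a conformal measure on $\J$.

Integrating Theorem \ref{thm:max} against $m$ gives $\lambda^n=m(\cL_t^n\1)\asymp\cL_t^n\1(w_0)$. Inserting this back into that theorem gives \eqref{eq:power}.
\end{proof}

This proves Theorem \ref{thm:pfr}(1), with $\Pres(t)=\log\lambda$. We have $m(Lg)=m(g)$.

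\subsection{The spectral gap}

Put $\vartheta=\theta^\alpha$ and $\|g\|_1=m(|g|)$. Lemma \ref{lem:basic} and \eqref{eq:power} yield a Harnack inequality: for each compact $B\subset\J$ there is $C_B\ge1$ such that
\begin{equation}\label{eq:harnack}
\sup_BL^ng\le C_B\big(\inf_BL^ng+\vartheta^n\|g\|\big),\qquad 0\le g\in H_\alpha,\ n\ge0.
\end{equation}

\begin{lem}\label{lem:two}
There are $A\ge1$ and a compact set $B\subset\J$ with $m(B)\ge\frac12$ such that, for all $g\in H_\alpha$ and $n\ge0$,
\begin{align}
\|L^ng\|&\le A\big(\|g\|_1+\vartheta^n\|g\|\big),\label{eq:upper}\\
\inf_BL^ng&\ge A^{-1}\|g\|_1-\vartheta^n\|g\|\qquad\text{if }g\ge0.\label{eq:lower}
\end{align}
\end{lem}

\begin{proof}
Choose a compact $B_0\subset\J$ with $m(B_0)\ge\frac12$ and $L\1\le\vartheta$ outside $B_0$. We claim that, for $g\ge0$ and with $A_0=2C_{B_0}$,
\begin{equation}\label{eq:sup}
\|L^ng\|_\infty\le A_0\big(\|g\|_1+\vartheta^n\|g\|\big).
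\end{equation}
This is clear for $n=0$; let $n\ge1$. On $B_0$ the bound follows from \eqref{eq:harnack}, because $\inf_{B_0}L^ng\le2m(L^ng)=2\|g\|_1$. Outside $B_0$ it follows by induction, because there $L^ng\le\vartheta\|L^{n-1}g\|_\infty$.

For arbitrary $g$, apply \eqref{eq:sup} to $|g|$. Lemma \ref{lem:basic} and \eqref{eq:power} give
\[
\|L^ng\|\preceq\|L^n|g|\,\|_\infty+\vartheta^nv(g),
\]
and \eqref{eq:upper} follows.

Now choose a compact $B$ with $m(\J\setminus B)\le1/(2A_0)$. For $g\ge0$, \eqref{eq:sup} gives
\[
\|g\|_1=m(L^ng)\le\sup_BL^ng+\tfrac12\big(\|g\|_1+\vartheta^n\|g\|\big).
\]
Together with \eqref{eq:harnack}, this yields \eqref{eq:lower} for any $A\ge2C_B+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $g\in H_\alpha$ be real with $m(g)=0$. Its positive and negative parts satisfy $\|g^\pm\|_1=\frac12\|g\|_1$ and $\|g^\pm\|\le\|g\|$, and
\[
|L^ng|=L^n|g|-2\min(L^ng^+,L^ng^-).
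\]
Integrate this identity, bounding the minimum from below by \eqref{eq:lower} on $B$ and by $0$ elsewhere. Since $2m(B)\ge1$, we obtain
\begin{equation}\label{eq:l1}
\|L^ng\|_1\le\Big(1-\frac1{2A}\Big)\|g\|_1+\vartheta^n\|g\|.
\end{equation}
Put $\eta=1/(4A^2)$. The norm $\|g\|_*=\|g\|_1+\eta\|g\|$ is equivalent to $\|g\|$. Adding $\eta$ times \eqref{eq:upper} to \eqref{eq:l1} gives
\[
\|L^ng\|_*\le\Big(1-\frac1{4A}\Big)\|g\|_1+2\vartheta^n\|g\|\le\Big(1-\frac1{4A}\Big)\|g\|_*
\]
as soon as $4\vartheta^n\le\eta$. The condition $m(g)=0$ is preserved by $L$, so we may iterate. Separating real and imaginary parts, we find $C$ and $\kappa<1$ with
\begin{equation}\label{eq:zero}
\|L^ng\|\le C\kappa^n\|g\|\qquad\text{whenever }g\in H_\alpha,\ m(g)=0.
\end{equation}

Taking $g=L\1-\1$, we see that $L^n\1$ converges in $H_\alpha$. Its limit $\rho$ satisfies $L\rho=\rho$, $m(\rho)=1$ and, by \eqref{eq:power},
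\begin{equation}\label{eq:rho}
(\log|w|)^{-4t}\preceq\rho(w)\preceq1.
\end{equation}
The operator $Eg=m(g)\rho$ is a projection with $EL=LE=E$. So $R=L-E$ satisfies $ER=RE=0$ and $R^ng=L^n(g-Eg)$ for $n\ge1$. It remains to apply \eqref{eq:zero} to $g-Eg$.
\end{proof}

\begin{rem}\label{rem:euclid}
Suppose that $f$ is also expanding in the Euclidean metric, as is assumed in \cite{MU10}: $|(f^n)'|\succeq\theta_1^{-n}$ on $\J$ for some $\theta_1<1$. Koebe's theorem for the univalent maps $e^\psi$ then gives $|z-z'|\preceq\theta_1^n|w-w'|$ in the proof of Lemma \ref{lem:basic}, provided $d(w,w')$ stays bounded. Only such pairs were used, and $d(w,w')\preceq|w-w'|$ on $X$. So the same proof gives the spectral gap on the Euclidean H\"older space.

Without expansion that space need not be invariant. The model $\ph(\xi)=(\xi+2)^2$ has $b_\infty(t)=1-t$. Take $g=\min\big(1,\operatorname{dist}(\cdot,f^{-1}(w_0))\big)$, with Euclidean distance. Then $\cL_tg(w_0)=0$, whereas $\cL_tg(w)\succeq\sum_{k\ge1/\delta}k^{-t}\asymp\delta^{t-1}$ for $w\in\J$ with $\delta=|w-w_0|>0$ small. Thus $\cL_tg$ is not $\alpha$-H\"older when $1<t<1+\alpha$.
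\end{rem}

\section{Thermodynamic Formalism: The Consequences}\label{sec:cons}

Define $\mu=\rho m$. Since $L^n(g\cdot h\circ f^n)=h\,L^ng$, we have
\begin{equation}\label{eq:dual}
m(g\cdot h\circ f^n)=m(h\,L^ng).
\end{equation}
Taking $g=\rho$ shows that $\mu$ is invariant. We shall also use the Markov operator
\[
\Pi g(w)=\frac{L(\rho g)(w)}{\rho(w)}=\sum_{f(z)=w}p(z)g(z),\qquad p=\frac{\rho}{\lambda\,|f'|_1^t\,\rho\circ f}.
\]
It satisfies $\Pi\1=\1$ and $\mu(\Pi g)=\mu(g)$, so it has norm one on every $L^q(\mu)$. By \eqref{eq:dual}, $(\Pi g)\circ f$ is the conditional expectation of $g$ given $f$.

\subsection{Proof of Theorem \ref{thm:pfr}}

Item (1) has been proved, and (5) follows from $\rho\in H_\alpha$ and \eqref{eq:rho}.

Let $\nu$ be $\lambda'|f'|_1^t$-conformal. For $g\in H_\alpha$,
\[
(\lambda'/\lambda)^n\nu(g)=\nu(L^ng)\longrightarrow m(g)\nu(\rho).
\]
Taking $g=\1$ gives $\lambda'=\lambda$ and $\nu(\rho)=1$. Hence $\nu=m$.

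Let $h$ be the indicator of an invariant set. By \eqref{eq:dual} and \eqref{eq:gap}, $m(gh)=m(hL^ng)\to m(g)\mu(h)$ for all $g\in H_\alpha$, so $h$ is a.e.\ constant. Thus $m$ and $\mu$ are ergodic, and $\mu$ is the only invariant probability equivalent to $m$. By Poincar\'e recurrence, almost every point is radial. This proves (3) and (4).

Convexity of $\Pres$ follows from H\"older's inequality. By \eqref{eq:koebe}, $\Pres(t+s)\le\Pres(t)+s\log\theta$ for $s>0$, so $\Pres$ decreases strictly to $-\infty$.

Each function $t\mapsto\cL_tg(w)$ is holomorphic for $\Re t>\Theta_f$, and the norm of $\cL_t$ on $H_\alpha$ is locally bounded. The Taylor coefficients, computed pointwise by Cauchy's formula, therefore satisfy Cauchy's estimates in operator norm. So $t\mapsto\cL_t$ is holomorphic. We now use the perturbation theorem \cite[Chapter VII, \S1.3]{Ka}: \emph{in a holomorphic family of bounded operators, an isolated simple eigenvalue continues holomorphically, and the rest of the spectrum stays in any given neighborhood of the rest of the unperturbed spectrum.} By Theorem \ref{thm:gap}, for nearby real $t$ the continued eigenvalue is the one of largest modulus, that is $e^{\Pres(t)}$. This proves (2). \qed

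\subsection{Proof of Theorem \ref{thm:stat}}

Observables clearly form a vector space containing $H_\alpha$. Since $|f'|_1\ge1/K$ on $\J$, we have $\big|\log|f'|_1\big|^3\preceq|f'|_1^\varepsilon$, and $\cL_{t-\varepsilon}\1$ is bounded for small $\varepsilon>0$. Moreover $\cL_t(\rho\log|f'|_1)=-\partial_s(\cL_s\rho)|_{s=t}\in H_\alpha$. So $\log|f'|_1$ is an observable. Note that every observable $u$ lies in $L^3(\mu)$ and that $L(\rho|u|)$ is bounded, which justifies the integrals below.

(1) Put $g=L(\rho u)$, so that $m(g)=\mu(u)$. By \eqref{eq:dual}, the difference to be estimated equals $m\big(h\,(L^{n-1}g-m(g)\rho)\big)$. Apply \eqref{eq:gap}.

(2) Assume $\mu(u)=0$. Then $\mu(|\Pi^nu|)=m(|L^n(\rho u)|)\preceq\kappa^n$. By the Cauchy--Schwarz inequality,
\[
\mu(|\Pi^nu|^2)\le\mu(|\Pi^nu|)^{1/2}\,\mu(|u|^3)^{1/2}\preceq\kappa^{n/2}.
\]
So $V=\sum_{n\ge1}\Pi^nu$ converges in $L^2(\mu)$, and $h=u+V-V\circ f$ satisfies $\Pi h=0$. We use the martingale limit theorem \cite{Bi, Ib}: \emph{if $(f,\mu)$ is ergodic and the real function $h\in L^2(\mu)$ has conditional expectation zero given $f$, then $n^{-1/2}\sum_{k<n}h\circ f^k$ converges in distribution to $\mathcal N(0,\mu(h^2))$.} The ergodic sums of $u$ and $h$ differ by $V\circ f^n-V$, which is bounded in $L^2(\mu)$. The limit theorem for $u$ follows, with $\sigma^2=\mu(h^2)$. If $\sigma=0$, then $u=V\circ f-V$ a.e.

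Suppose that $\sigma=0$ and $u\in H_\alpha$. Then $V=\rho^{-1}\sum_{n\ge1}L^n(\rho u)$ is continuous, so $h$ vanishes on the support of $m$. This support is backward invariant, by conformality. It thus contains every fixed point $e^{\xi_\psi}$, which is the limit of the preimages $e^{\psi^n(\xi)}$ of any of its points $e^\xi$. At a fixed point $h=u$, so $u$ vanishes at all of them. \qed

\subsection{Proof of Theorem \ref{thm:vp}}

Since $\log|f'|_1$ is an observable, it is $\mu$-integrable. Let $\nu$ be as in the statement and put $\chi=\nu(\log|f'|_1)$. By \eqref{eq:rho} and \eqref{eq:koebe}, $|f'|_1^{-4t}\preceq\rho\circ f\preceq1$. So $\log\rho\circ f$ is $\nu$-integrable, and by invariance so is $\log\rho$. Therefore
\begin{equation}\label{eq:logp}
\nu(\log p)=-\Pres(t)-t\chi.
\end{equation}

Tile $\{\Re\xi\ge\gamma\}$ by half-open unit squares $U$ with sides parallel to the axes. Let $\cA$ be the partition of $\J$ into the nonempty sets $\J\cap\ph_j(U)$. The map $f$ is injective on each of them.

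\emph{The partition generates.} Let $d_h$ be the hyperbolic distance in $\D^*=\cH/2\pi i\Z$. Points of one square have imaginary parts differing by less than $\pi$, so $\exp$ preserves their hyperbolic distance, which is at most $2/\gamma$. By Lemma \ref{lem:koebe}, two points $z,z'$ of one atom satisfy
\[
d_h(z,z')\le\theta\,d_h(f(z),f(z'))\le2/\gamma.
\]
If they have the same itinerary, then $d_h(z,z')\le2\theta^n/\gamma$ for all $n$, so $z=z'$.

\emph{The partition has finite entropy.} For $A\in\cA$ put $a_A=\sup_A|f'|_1^{-(t+2)}$. By \eqref{eq:dist} and Corollary \ref{cor:decay},
\[
\sum_Aa_A\preceq\int_\gamma^\infty\!\!\int_0^{2\pi}\cL_{t+2}\1(e^{x+iy})\,dy\,dx\preceq\int_\gamma^\infty\frac{dx}{x^2}<\infty.
\]
The inequality $-x\log x\le a-x\log a$ then gives $H_\nu(\cA)\le\sum_Aa_A+(t+2)\chi<\infty$.

Let $q(z)$ be the conditional $\nu$-probability of $z$ given $f(z)$. On $A\in\cA$ it equals $q_A\circ f$, where $q_A$ is the density of $f_*(\nu|_A)$ with respect to $\nu$. It is characterized by
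\begin{equation}\label{eq:q}
\nu(g)=\int\sum_{f(z)=w}q(z)g(z)\,d\nu(w)\qquad\text{for all Borel }g\ge0,
\end{equation}
and it sums to $1$ on almost every fiber. We use the generator theorem \cite[Chapter 2]{PU}: \emph{if $\cA$ is a countable one-sided generator of finite entropy, then $h_\nu(f)$ is the conditional entropy of $\cA$ given $f$.} Here this reads $h_\nu(f)=-\nu(\log q)$. Combining it with \eqref{eq:logp} and \eqref{eq:q}, we get
\[
h_\nu(f)-t\chi-\Pres(t)=\int\sum_{f(z)=w}q(z)\log\frac{p(z)}{q(z)}\,d\nu(w)\le0,
\]
by Jensen's inequality, since $p$ also sums to $1$ on each fiber.

Equality holds exactly when $q=p$ on almost every fiber. By \eqref{eq:q}, this means that $\nu(\Pi g)=\nu(g)$ for all $g$. The measure $\mu$ has this property. Conversely, suppose that $\nu$ has it and let $g\in H_\alpha$. By \eqref{eq:gap}, $\Pi^ng\to\mu(g)$ pointwise, and $|\Pi^ng|\le\|g\|_\infty$. Hence $\nu(g)=\nu(\Pi^ng)\to\mu(g)$, and $\nu=\mu$. \qed

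\medskip
The proof of Theorem \ref{thm:main} is complete.

\end{document}
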